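\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\overlap}{\mathrm{overlap}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{Sharp Recovery Thresholds for Partially Correlated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two random graphs on $n$ vertices are partially correlated if a hidden $m$-vertex induced subgraph of one is correlated, edge by edge, with a hidden induced subgraph of the other. Huang, Song and Yang found, up to constant factors, when the vertex correspondence can be recovered in the \ER and Gaussian Wigner versions of this model. We determine the constants. Let $I$ be the mutual information of a pair of correlated edges. In the Gaussian model, and in the \ER model outside a sparse regime, the optimal overlap jumps from $0$ to $1$ at $(m-1)I=2\log(n^2/m)$. In the sparse regime it is a tail probability of a balanced load distribution, provided that the cutoff is not an atom. For exact recovery we give the sharp threshold in all regimes of both models. In the Gaussian model it is
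\[
(m-1)I=\max\Big\{2\log\tfrac{n^2}{m},\ \big(\sqrt{\log m}+\sqrt{2\log r}\big)^2,\ 2\log(mr)\Big\},\qquad r=\max\{n-m,1\}.
\]
The main tool is a non-asymptotic description of the posterior distribution, proved by taking a different fractional moment for each cycle length.
\end{abstract}

\noindent\textbf{Keywords:} graph alignment, sharp thresholds, partial recovery, exact recovery, fractional moments, balanced loads.

\section{Introduction}

Graph alignment asks for the hidden correspondence between the vertices of two correlated networks. Most of the theory assumes that every vertex has a partner. Huang, Song and Yang \cite{HSY} removed this assumption with the following model.

Let $G_1,G_2$ be weighted graphs on $n$ vertices each, with edge weights $(A_e)$ and $(B_e)$. Let $\cS_{n,m}$ be the set of injections from an $m$-subset of $V(G_1)$ into $V(G_2)$.

\begin{definition}[Partially correlated graphs]
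Let $P$ be a distribution on $\mathbb R^2$ with equal marginals, and let $\pi^*\in\cS_{n,m}$ have domain $S^*$. For each $uv\in\binom{S^*}{2}$, the pair $(A_{uv},B_{\pi^*(u)\pi^*(v)})$ has law $P$. Every other weight has the marginal law of $P$. These pairs and the other weights are mutually independent.

In the \emph{\ER model}, $P$ has Bernoulli$(p)$ marginals and correlation $\rho$. In the \emph{Gaussian Wigner model}, $P$ is bivariate normal with standard marginals and correlation $\rho$.
\end{definition}

For $\pi\in\cS_{n,m}$, let $F_\pi=\{v\in S^*\cap\dom\pi:\pi(v)=\pi^*(v)\}$ and $\overlap(\pi^*,\pi)=|F_\pi|/m$. An estimator achieves \emph{partial recovery} at level $\delta$ if its overlap is at least $\delta$, and \emph{exact recovery} if its overlap is $1$. The following is known.
\begin{itemize}
\item \emph{General $m$.} Put $\gamma=\rho(1-p)/p$ and $\phi(\gamma)=(1+\gamma)\log(1+\gamma)-\gamma$. By \cite{HSY}, the critical $m$ in the \ER model has order $\frac{\log n}{p^2\phi(\gamma)}$ for partial recovery, and $\frac{\log n}{p^2\phi(\gamma)}\vee\frac{\log(1/(p^2\gamma))}{p^2\gamma}$ for exact recovery. In the Gaussian model both have order $\frac{\log n}{\log(1/(1-\rho^2))}\vee1$. The sharp constants and the dependence on $\delta$ are posed there as open problems.
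\item \emph{$m=n$, sharp thresholds.} Exact recovery in both models, and partial recovery for Gaussian and dense \ER graphs, were settled in \cite{CK,Gan,WXY}. Ding and Du \cite{DD} found the partial recovery threshold for sparse graphs.
\item \emph{$m=n$, optimal overlap.} For sparse graphs, Du \cite{Du} expressed the optimal overlap through balanced loads, except at the atoms of the load distribution.
\end{itemize}
In this paper we solve the problem for general $m$, with one exception that is also open for $m=n$: at an atom of the load distribution we do not, in general, identify the limiting overlap.

\subsection{Main Results}

All parameters may depend on $n$, and $\epsilon\in(0,1)$ is an arbitrary constant. As in \cite{HSY}, the parameters are known, $0<\rho<1$, and $1/n\le p\le1/2$. In the \ER model we take $m\to\infty$, since recovery is impossible for bounded $m$ by \cite[Theorem 1]{HSY}. Possibility results hold for every $\pi^*$. Impossibility results hold for $\pi^*$ uniform on $\cS_{n,m}$.

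Let $Q$ be the product of the marginals of $P$, and define
\[
I=D(P\|Q),\qquad K=(m-1)I,\qquad \Lambda=\log\frac{n^2}{m},\qquad \Gamma=\log(1+\gamma),\qquad r=(n-m)\vee1 .
\]
We use two estimators: the maximum likelihood estimator (MLE), and a sample $\tilde\pi$ from the posterior distribution under the uniform prior.

In the \ER model, the \emph{intersection graph} $H$ has vertex set $S^*$ and contains $e$ when $A_e=B_{\pi^*(e)}=1$. Thus $H\sim\mathcal G(m,p_{11})$ with $p_{11}=p^2(1+\gamma)$. Let each edge of $H$ split one unit of mass between its endpoints, and call the total received by a vertex its \emph{load}. The splitting is \emph{balanced} if no edge gives positive mass to an endpoint whose load is strictly larger than that of the other endpoint. Balanced splittings exist, and all give the same loads $\partial(v)$ \cite{Haj}. If $mp_{11}\to\lambda<\infty$, the empirical distribution of the loads converges weakly, in probability, to a law $\mu_\lambda$ that depends only on $\lambda$ \cite[Theorem 1]{AS}.

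\begin{theorem}[\ER model, partial recovery]\label{thm:partial}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\Gamma=o(\log n)$ or $mp_{11}\to\infty$. If $K\ge(2+\epsilon)\Lambda$, the overlap of the MLE tends to $1$ in probability. If $K\le(2-\epsilon)\Lambda$, the overlap of every estimator tends to $0$ in probability.
\item[(b)] Suppose that $mp_{11}\to\lambda<\infty$ and $\Lambda/\Gamma\to t<\infty$, and let $\omega_n\to\infty$ arbitrarily slowly. Then $\tilde\pi$ correctly matches all but $o_\P(m)$ of the vertices with $\Gamma\partial(v)\ge\Lambda+\omega_n$. Every estimator $\hat\pi$ correctly matches only $o_\P(m)$ of the vertices with $\Gamma\partial(v)\le\Lambda-\omega_n$. In particular,
\[
\overlap(\pi^*,\tilde\pi)\ge\mu_\lambda((t,\infty))-o_\P(1),\qquad
\overlap(\pi^*,\hat\pi)\le\mu_\lambda([t,\infty))+o_\P(1).
\]
\end{itemize}
\end{theorem}

Every sequence of parameters has a subsequence covered by (a) or (b). In (a) the threshold does not depend on $\delta$. In (b) we have $t\ge1$, and for each $\lambda$ the two bounds agree for all but countably many $t$. A positive fraction of the vertices is recoverable if $t$ lies below the right endpoint of the support of $\mu_\lambda$, and is not recoverable if $t$ lies above it.

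To state the threshold for exact recovery, let
\[
c_\gamma(\theta)=\frac{(1-\theta)(1+\gamma)+\theta-(1+\gamma)^{1-\theta}}{\phi(\gamma)}\quad(\gamma>0),\qquad c_0(\theta)=\theta(1-\theta).
\]
This function is jointly continuous in $(\gamma,\theta)$ and strictly concave in $\theta$, with $c_\gamma(0)=c_\gamma(1)=0$ and $c_\gamma'(0)=1$. Define $K^*=K_1\vee K_2\vee K_3$, where
\[
K_1=2\Lambda,\quad
K_2=\inf_{0<\theta<1}\frac{(1-\theta)\log m+2\theta\log r}{c_\gamma(\theta)},\quad
K_3=\inf_{0<\theta\le1/2}\frac{(1-\theta)\log m+\theta\log r}{c_\gamma(\theta)} .
\]

\begin{theorem}[\ER model, exact recovery]\label{thm:exact}
If $K\ge(1+\epsilon)K^*$, the MLE equals $\pi^*$ with probability $1-o(1)$. If $K\le(1-\epsilon)K^*$, every estimator equals $\pi^*$ with probability $o(1)$.
\end{theorem}

There is no further condition on $p$, $\rho$ or $m$. For example, if $\gamma\to\infty$ and $m=n^{\Omega(1)}$, the threshold reduces to $mp_{11}=\log m$ (see Lemma~\ref{lem:large}).

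In the Gaussian model we set $\gamma=0$. Then $K_2=(\sqrt{\log m}+\sqrt{2\log r})^2$. Also $K_3=2\log(mr)$ when $r\le m$, while $K_3\le2\log(mr)\le K_2$ when $r>m$.

\begin{theorem}[Gaussian Wigner model]\label{thm:gauss}
Let $3\le m\le n$, so that $K=\frac{m-1}{2}\log\frac1{1-\rho^2}$. If $K\ge(2+\epsilon)\Lambda$, the overlap of the MLE tends to $1$ in probability. If $K\le(2-\epsilon)\Lambda$, the overlap of every estimator tends to $0$ in probability. Moreover, both statements of Theorem~\ref{thm:exact} hold with
\[
K^*=\max\Big\{2\log\tfrac{n^2}{m},\ \big(\sqrt{\log m}+\sqrt{2\log r}\big)^2,\ 2\log(mr)\Big\}.
\]
\end{theorem}

Partial and exact recovery have the same rate in this model \cite{HSY}, and the same constant when $m=n$ \cite{WXY}. Theorem~\ref{thm:gauss} shows that the constants differ in general. For $m=n^a$ with $0<a<1$, they differ exactly when $a>2/9$.

\begin{remark}\label{rmk:core}
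The first part of Theorem~\ref{thm:partial}(b) is new even for $m=n$. It leaves a window of bounded width for $\Gamma\partial(v)$, where the window in \cite{Du} has width $o(\log n)$.

This resolves some atoms. Let $\lambda>1$ and $t=1$. By \cite{Du}, $\mu_\lambda((1,\infty))$ and $\mu_\lambda([1,\infty))$ are the limiting relative sizes of the $2$-core and the giant component of $H$, and the optimal overlap is left open there. If $np\to\infty$, then $\Lambda-\Gamma=\log(n^2p^2/(mp_{11}))\to\infty$, so the vertices of load at most $1$ are not recoverable. The other vertices induce a subgraph of minimum degree at least $2$. Hence the optimal overlap converges to the relative size of the $2$-core.
\end{remark}

\subsection{Interpretation of the Thresholds}

Informally, locating one matched pair costs $\Lambda\approx\frac1m\log|\cS_{n,m}|$ nats. A set $U\subseteq S^*$ of correctly matched vertices earns the log-likelihood ratio of the edges inside it. We show that the posterior selects a set that nearly maximizes earnings minus cost.

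When the earnings concentrate at $\binom{|U|}{2}I$, the objective is convex in $|U|$. The optimum is then $\emptyset$ or $S^*$, and it switches at $K=2\Lambda$. In the sparse regime each edge of $H$ earns $\Gamma$, and the optimum is the set of vertices with load above $\Lambda/\Gamma$.

The terms $K_2$ and $K_3$ come from local errors. Below $K_2$, some true pair scores less than one of the $r^2$ pairs of vertices without partners. Below $K_3$, some vertex of $S^*$ prefers a vertex without a partner, or two vertices of $S^*$ exchange partners. Table~\ref{tab:gauss} shows that each of the three terms can dominate.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Regime & Partial recovery & Exact recovery\\
\hline
$m=n^a$, $0<a\le2/9$ & $4-2a$ & $4-2a$\\
$m=n^a$, $2/9\le a<1$ & $4-2a$ & $(\sqrt a+\sqrt2)^2$\\
$n-m=n^b$, $1/8\le b<1$ & $2$ & $(1+\sqrt{2b})^2$\\
$n-m=n^b$, $0\le b\le1/8$ & $2$ & $2(1+b)$\\
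\hline
\end{tabular}
\caption{Critical values of $K/\log n$ in the Gaussian Wigner model.}\label{tab:gauss}
\end{table}

\subsection{Related Work}

\paragraph{The posterior in graph alignment.}
For $m=n$ and sparse graphs, the variational principle above appears as a heuristic in \cite{Du}. The proofs there treat the two directions by separate arguments, building on the truncated moment computations of \cite{DD}. Proposition~\ref{prop:post} proves the principle itself, for all $m$ and without truncation. We use the path and cycle decomposition of \cite{HSY} and, like \cite{DD}, organize the cycles by length.

\paragraph{Planted models.}
Our lower bound on the partition function is the planting argument of \cite{ACO}. It was applied to planted subgraphs in \cite{MNSSZ,LPRZ}, and \cite{LPRZ} also obtains a variational formula for the recoverable fraction. Fractional moments are a classical tool for multiplicative cascades \cite{KP}. The new step here is to match the exponent to the cycle length.

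\paragraph{Correlation detection.}
Huang and Yang \cite{HY} found the sharp threshold for detecting correlation between sampled induced subgraphs. Given the number of common vertices, their model is the one above, and their threshold corresponds to the onset of partial recovery in Theorem~\ref{thm:partial}. Their result concerns testing only.

\paragraph{Local errors in other models.}
Thresholds shaped like $K_2$ and $K_3$ occur for a hidden community \cite{HWX} and for database alignment with unmatched users on one side \cite{DCK}.

\subsection{Notations}

We identify an injection with its set of pairs and write $\pi(uv)=\pi(u)\pi(v)$. We put $\Gamma_+=\Gamma\vee1$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$, and $o_\P$, $O_\P$ refer to convergence and boundedness in probability. For $X\ge0$ and $0<\theta\le1$, let $\|X\|_\theta=(\E X^\theta)^{1/\theta}$.

It suffices to prove each asymptotic claim along a subsequence of an arbitrary subsequence, so we may assume that any given ratio of parameters converges in $[0,\infty]$. By symmetry, we may fix $\pi^*$ when studying the posterior. We assume $m\to\infty$ except in Appendix~\ref{app:bounded}, which treats bounded $m$ in the Gaussian model.

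\section{Cycle decomposition and the posterior distribution}\label{sec:post}

Let $L=dP/dQ$ and $\ell=\log L$. For an injection $\pi$ of any size, and for $U\subseteq S^*$, define
\[
w(\pi)=\sum_{e\in\binom{\dom\pi}{2}}\ell(A_e,B_{\pi(e)}),\qquad W(U)=w(\pi^*|_U),\qquad\Phi(U)=W(U)-\Lambda|U| .
\]
The MLE maximizes $w$ over $\cS_{n,m}$. The posterior is $\nu(\pi)=e^{w(\pi)}/Z$, where $Z=\sum_{\pi\in\cS_{n,m}}e^{w(\pi)}$. Grouping the terms by their correct part gives
\[
Z=\sum_{F\subseteq S^*}e^{W(F)}Z_F,\qquad Z_F=\sum_{\pi\in\cS_{n,m}:\,F_\pi=F}e^{w(\pi)-W(F)} .
\]
Let $\Xi=\log\E_QL^2$. It equals $\log(1+\rho^2)$ in the \ER model and $2I$ in the Gaussian model, so $\Xi=o(K+\Lambda)$ in both.

The independent pieces of the data are the pairs $(A_e,B_{\pi^*(e)})$ with $e\subseteq S^*$, and the remaining single weights. We call them \emph{units}. Each term of $w(\pi)$ links the unit containing $A_e$ to the unit containing $B_{\pi(e)}$. These links form paths and cycles, as in the correlated functional digraph of \cite{HSY}. The cycles of links come from the cycles of the partial map $\sigma=(\pi^*)^{-1}\circ\pi$ on vertices, and they can make $\E Z_F$ very large.

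We therefore use fractional moments. Along a cycle of at least $j$ links, the product of likelihood ratios has moment of order $1-1/j$ at most $1$. On the other hand, there are about $k^{k(1-1/j)}$ ways to arrange $k$ vertices in $j$-cycles. The two exponents cancel, which leads to the following bound.

\begin{lemma}\label{lem:frac}
For every $F\subseteq S^*$ with $k=m-|F|\ge1$,
\[
\|Z_F\|_{1/2}\le\Big(\frac{n^2}{k}\,e^{5+\Xi/2}\Big)^k .
\]
\end{lemma}

The proof is in Appendix~\ref{app:frac}. Planting gives a matching lower bound.

\begin{lemma}\label{lem:plant}
For every $U\subseteq S^*$ with $k=m-|U|$ and every $\delta>0$,
\[
\P\big[Z\le\delta\,e^{W(U)}\,|\cS_{n-m+k,k}|\big]\le\delta .
\]
\end{lemma}

\begin{proof}
There are $|\cS_{n-m+k,k}|$ extensions $\pi\in\cS_{n,m}$ of $\pi^*|_U$. Let $\bar L$ be the average of $e^{w(\pi)-W(U)}$ over them, so that $Z\ge e^{W(U)}|\cS_{n-m+k,k}|\bar L$. Let $\P_U$ be the law of the graphs when only $\pi^*|_U$ is planted, and $\bar\P$ their law when a uniform extension is planted. Then $\bar L=d\bar\P/d\P_U$, so $\bar\P[\bar L\le\delta]\le\delta$. By symmetry, $\bar L$ has the same law whichever extension is planted.
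\end{proof}

\begin{proposition}[Localization of the posterior]\label{prop:post}
With probability at least $1-2(2/e)^m$,
\begin{equation}\label{eq:ZF}
\log Z_F\le(m-|F|)\Lambda+(8+\Xi/2)m\quad\text{for all }F\subseteq S^*,
\end{equation}
and
\begin{equation}\label{eq:loc}
\nu\Big\{\pi:\ \Phi(F_\pi)<\max_{U\subseteq S^*}\Phi(U)-(12+\Xi/2)m\Big\}\le(2/e)^m .
\end{equation}
\end{proposition}

\begin{proof}
Note that $Z_{S^*}=1$ and $(n^2/k)^k\le e^{k\Lambda+m}$. By Lemma~\ref{lem:frac} and Markov's inequality for $\sqrt{Z_F}$, the bound \eqref{eq:ZF} fails for a given $F$ with probability at most $e^{-m}$. Since $(n-m+i)/n\ge i/m$ for $i\le m$,
\[
|\cS_{n-m+k,k}|=\frac1{k!}\prod_{i=1}^k(n-m+i)^2\ge\frac{n^{2k}}{m^k}\Big(\frac{m!}{m^m}\Big)^2\ge e^{k\Lambda-2m}.
\]
Apply Lemma~\ref{lem:plant} with $\delta=e^{-m}$, and take union bounds over the $2^m$ sets $F$ and the $2^m$ sets $U$. With the stated probability, \eqref{eq:ZF} holds and $\log Z\ge m\Lambda+\max\Phi-3m$. Then
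\[
\log\nu\{\pi:F_\pi=F\}\le\Phi(F)-\max\Phi+(11+\Xi/2)m ,
\]
and summing over $F$ gives \eqref{eq:loc}.
\end{proof}

\begin{remark}
Nothing in this section uses the form of $P$. The results hold for any edge distribution with $L>0$ and $\Xi<\infty$.
\end{remark}

\section{Recovery by maximum likelihood and posterior sampling}

We use two estimates for the edge distributions, proved in Appendices~\ref{app:conc} and~\ref{app:large}.

\begin{lemma}\label{lem:conc}
In both models, $\log\E_Pe^{s(\ell-I)}\le3s^2\Gamma_+I$ for $|s|\le1/(3\Gamma_+)$. If
\begin{equation}\label{eq:dense}
\Gamma_+=o(K+\Lambda),
\end{equation}
then $\max_{U\subseteq S^*}\big|W(U)-\binom{|U|}{2}I\big|=o_\P(m(K+\Lambda))$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\gamma\to\infty$, and put $g(z)=1-e^{-z}$. Then $I\sim p^2\phi(\gamma)\sim p_{11}\Gamma$ and
\[
K_2\vee K_3\sim K_\infty:=\inf_{z>0}\frac{\Gamma\log m+2z\log n}{g(z)} .
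\]
The infimum changes by a factor $1+o(1)$ when it is restricted to $0<z\le\sqrt\Gamma$. Uniformly on that range, $c_\gamma(z/\Gamma)\sim g(z)/\Gamma$.
\end{lemma}

Condition \eqref{eq:dense} always holds in the Gaussian model. It holds under the hypothesis of Theorem~\ref{thm:partial}(a), because $\Lambda\ge\log n$, and $K\sim mp_{11}\Gamma$ when $\gamma\to\infty$.

\subsection{Partial recovery}

\begin{proposition}[Upper bound for partial recovery]\label{prop:almost}
Assume \eqref{eq:dense} and $K\ge(2+\epsilon)\Lambda$. There is a sequence $\eta_n\to0$ such that w.h.p.\ every $\pi\in\cS_{n,m}$ with $w(\pi)\ge w(\pi^*)$ has $m-|F_\pi|\le\eta_nm$.
\end{proposition}

\begin{proof}
Let $F=F_\pi$ and $k=m-|F|$. Since $e^{W(S^*)}\le e^{w(\pi)}\le e^{W(F)}Z_F$, the bound \eqref{eq:ZF} gives $\Phi(S^*)-\Phi(F)\le(8+\Xi/2)m$. On the other hand, $\binom m2-\binom{m-k}{2}\ge k(m-1)/2$. By Lemma~\ref{lem:conc}, uniformly in $F$,
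\[
\Phi(S^*)-\Phi(F)\ge k(K/2-\Lambda)-o_\P(m(K+\Lambda)).
\]
As $K/2-\Lambda$ is at least a constant multiple of $K+\Lambda$, the claim follows.
\end{proof}

\begin{proposition}[Sparse \ER model]\label{prop:sparse}
Suppose that $mp_{11}=O(1)$, and let $U^*=\{v:\Gamma\partial(v)>\Lambda\}$. Then
\[
\sum_{v\in F_{\tilde\pi}\triangle U^*}|\Gamma\partial(v)-\Lambda|=O_\P(m).
\]
\end{proposition}

\begin{proof}
Let $e_H(U)$ be the number of edges of $H$ inside $U$, and $\Psi(U)=\Gamma e_H(U)-\Lambda|U|$. We have $L(1,1)=1+\gamma$, $L(1,0)=L(0,1)=1-\rho$ and $L(0,0)=1+\rho p/(1-p)$. Therefore
\[
\E_P\big[|\ell|\,\mathbf 1_{\{(A,B)\ne(1,1)\}}\big]\le2\rho p(1-p)+\frac{\rho p}{1-p}\le6p_{11}.
\]
Summing over $\binom{S^*}{2}$ shows that $\max_U|\Phi(U)-\Psi(U)|=O_\P(m)$. By \eqref{eq:loc}, $\Psi(U^*)-\Psi(F_{\tilde\pi})\le O_\P(m)$.

For any $U$ we have $e_H(U)\le\sum_{v\in U}\partial(v)$. Equality holds for $U^*$, because an edge leaving $U^*$ gives all its mass to the outer endpoint. Hence $\Psi(U^*)-\Psi(U)\ge\sum_{v\in U\triangle U^*}|\Gamma\partial(v)-\Lambda|$.
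\end{proof}

In particular, $\tilde\pi$ misses only $O_\P(m/\omega_n)$ of the vertices with $\Gamma\partial(v)\ge\Lambda+\omega_n$. Take $\omega_n=\sqrt\Gamma$ and apply the portmanteau theorem to the empirical load distribution. This gives the lower bound on the overlap in Theorem~\ref{thm:partial}(b).

\subsection{Exact recovery}

After Proposition~\ref{prop:almost}, it remains to exclude injections with $o(m)$ errors. Lemma~\ref{lem:frac} does this in every regime except the following one, in which lower-order terms such as $\log m$ affect the constant:
\begin{equation}\label{eq:W}
\gamma\to\gamma_0<\infty,\qquad\frac K{\log n}\to\kappa\in(0,\infty),\qquad\frac{\log m}{\log n}\to a>0,\qquad\frac{\log r}{\log n}\to b .
\end{equation}
Here the correlation is weak, and the scores of different pairs of vertices behave independently on the exponential scale.

\begin{lemma}\label{lem:weak}
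Assume \eqref{eq:W}, in either model.
\begin{itemize}
\item[(a)] Fix a finite simple bipartite graph $\mathcal B$ and real numbers $(\alpha_{uv})_{uv\in\mathcal B}$. Let $X_u,Y_v$ be independent with the marginal law of $P$. Then
\[
\log\E\prod_{uv\in\mathcal B}L(X_u,Y_v)^{\alpha_{uv}}=-I\sum_{uv\in\mathcal B}c_{\gamma_0}(1-\alpha_{uv})+o(I).
\]
\item[(b)] Let $\Delta$ be a sum of $N$ terms $\pm\ell(A_e,B_f)$ in which each $e$ and each $f$ occurs at most six times. For each fixed real $s$, $\log\E e^{s\Delta}\le O_s(NI)$.
\end{itemize}
\end{lemma}

\begin{proposition}[Upper bound for exact recovery]\label{prop:exact-up}
In both models, if $K\ge(1+\epsilon)K^*$, then w.h.p.\ $w(\pi)<w(\pi^*)$ for all $\pi\in\cS_{n,m}\setminus\{\pi^*\}$.
\end{proposition}

The proofs are in Appendices~\ref{app:weak} and~\ref{app:exact-up}. This completes the possibility results.

\section{Impossibility results}

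The next lemma compares an arbitrary estimator with the posterior sample.

\begin{lemma}\label{lem:compare}
Let $N\subseteq S^*$ be a function of $(\pi^*,G_1,G_2)$. For every estimator $\hat\pi$ and every $\eta>0$,
\[
\E|F_{\hat\pi}\cap N|\le\eta m+\eta^{-1}\E|F_{\tilde\pi}\cap N|,\qquad
\P[\hat\pi=\pi^*]\le\eta+\P[\nu(\pi^*)\ge\eta].
\]
\end{lemma}

\begin{proof}
Let $\nu(u,v)$ be the posterior probability that $(u,v)\in\pi^*$. Among the pairs of $\hat\pi$ with $\nu(u,v)<\eta$, the expected number of correct ones is at most $\eta m$. The number of correct pairs with $u\in N$ and $\nu(u,v)\ge\eta$ is at most $\eta^{-1}\sum_{u\in N}\nu(u,\pi^*(u))$. This sum has mean $\E|F_{\tilde\pi}\cap N|$. The second bound follows in the same way, by splitting according to whether $\nu(\hat\pi)<\eta$.
\end{proof}

For Theorem~\ref{thm:partial}(b), take $N=\{v:\Gamma\partial(v)\le\Lambda-\omega_n\}$. Proposition~\ref{prop:sparse} gives $\E|F_{\tilde\pi}\cap N|=o(m)$, so $\E|F_{\hat\pi}\cap N|=o(m)$ for every estimator. The choice $\omega_n=\sqrt\Gamma$ and the portmanteau theorem give the upper bound on the overlap.

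\begin{proposition}[Lower bound for partial recovery]\label{prop:nothing}
Assume \eqref{eq:dense} and $K\le(2-\epsilon)\Lambda$. Then the overlap of every estimator tends to $0$ in probability.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conc}, $\Phi(U)\le-\frac\epsilon2\Lambda|U|+o_\P(m\Lambda)$ uniformly in $U$. By \eqref{eq:loc} and $\Phi(\emptyset)=0$, we have $\Phi(F_{\tilde\pi})\ge-o_\P(m\Lambda)$. So $|F_{\tilde\pi}|=o_\P(m)$. Apply Lemma~\ref{lem:compare} with $N=S^*$.
\end{proof}

\begin{proposition}[Lower bound for exact recovery]\label{prop:exact-low}
In both models, if $K\le(1-\epsilon)K^*$, then every estimator equals $\pi^*$ with probability $o(1)$.
\end{proposition}

The proof is in Appendix~\ref{app:exact-low}. Together with Appendix~\ref{app:bounded}, this completes the proofs of Theorems~\ref{thm:partial}--\ref{thm:gauss}.

\section{Discussion and future directions}

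We have located the thresholds for partial and exact recovery to first order in both models. Three questions remain.
\begin{itemize}
\item \emph{Atoms.} If $t$ is an atom of $\mu_\lambda$, the two bounds in Theorem~\ref{thm:partial}(b) differ. For $t>1$, no formula in $(\lambda,t)$ alone can close the gap: approaching $t$ through non-atoms from either side and diagonalizing shows that both bounds are attained. We do not know the overlap when $\Gamma t-\Lambda$ stays bounded. This includes $m=n$ with constant average degree.
\item \emph{Unknown $m$.} Both of our estimators use $m$. The form of $\Phi$ suggests a penalty close to $\Lambda$ for each matched pair.
\item \emph{Efficient algorithms.} Our estimators search all of $\cS_{n,m}$. The thresholds for polynomial-time algorithms are not addressed here.
\end{itemize}

\appendix

\section{Bounded $m$ in the Gaussian Wigner model}\label{app:bounded}

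Fix $m\ge3$. Then $2\Lambda$ and $K^*$ are both $(4+o(1))\log n$. We have
\begin{equation}\label{eq:gauss-ell}
\ell(x,y)=I+\frac{y^2}{2}-\frac{(y-\rho x)^2}{2(1-\rho^2)} .
\end{equation}
In particular, $w(\pi^*)=\binom m2I+O_\P(1)$.

The \emph{cyclic part} of $\pi$ is its restriction to the vertices on cycles of $(\pi^*)^{-1}\circ\pi$, including fixed points. The number of possible cyclic parts is bounded. By \eqref{eq:gauss-ell}, a cyclic part on $d$ vertices has $w\le\binom d2I+O_\P(1)$. It has at most $n^{2(m-d)}$ completions. For each completion, the product of the remaining likelihood ratios has mean $1$ (Step~2 of Appendix~\ref{app:frac}). Hence the part $Z^{(d)}$ of $Z$ that comes from injections with $d$ cyclic vertices satisfies
\[
Z^{(d)}=O_\P\big(e^{\binom d2I}n^{2(m-d)}\big).
\]

Suppose that $K\le(4-\epsilon)\log n$. Since $\binom d2I\le dK/2$, we get $Z^{(d)}=o_\P(n^{2m})$ for $d\ge1$. Lemma~\ref{lem:plant} with $U=\emptyset$ gives $1/Z=O_\P(n^{-2m})$. So $F_{\tilde\pi}=\emptyset$ w.h.p., and Lemma~\ref{lem:compare} shows that every estimator has overlap $o_\P(1)$.

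Suppose that $K\ge(4+\epsilon)\log n$. Since $\binom m2I-\binom d2I\ge(m-d)K/2$, we get $Z^{(d)}=o_\P(e^{w(\pi^*)})$ for $d<m$. If $d=m$ and $\pi\ne\pi^*$, then $\pi(e)\ne\pi^*(e)$ for some edge $e$, because $m\ge3$. The weights $A_e$ and $B_{\pi(e)}$ are independent and $\rho\to1$, so the last term of \eqref{eq:gauss-ell} for this edge tends to $-\infty$ in probability. Thus the MLE equals $\pi^*$ w.h.p. \qed

\section{Proof of Propositions}

In this appendix we relabel $G_2$ so that $\pi^*$ is the identity on $S^*$. We put $O_i=V(G_i)\setminus S^*$ and call these vertices \emph{outside}. For $Y\subseteq S^*$, $u\in V(G_1)\setminus Y$ and $v\in V(G_2)\setminus Y$, define the \emph{score}
\[
s_Y(u,v)=\sum_{y\in Y}\ell(A_{uy},B_{vy}).
\]
Under \eqref{eq:W} we write $C(\theta)=\kappa\,c_{\gamma_0}(\theta)$.

\subsection{Proof of Proposition~\ref{prop:exact-up}}\label{app:exact-up}

Condition \eqref{eq:dense} holds. This is clear for bounded $\gamma$, and for $\gamma\to\infty$ Lemma~\ref{lem:large} gives $K\ge\Gamma\log m$. By Proposition~\ref{prop:almost}, we need only consider $\pi$ for which $k=m-|F_\pi|$ lies in $[1,\eta_nm]$. All $o(1)$ terms below are uniform in such $k$.

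\paragraph{Outside the regime \eqref{eq:W}.}
Let $y=2\log n+4\log m+5+\Xi/2$. By Lemma~\ref{lem:frac}, $\P[Z_F\ge e^{ky}]\le m^{-2k}$ when $|F|=m-k$. There are at most $m^k$ such sets, so w.h.p.\ $w(\pi)-W(F_\pi)<ky$ for all $\pi\ne\pi^*$.

Let $\psi(\theta)=-\log\E_PL^{-\theta}$. Suppose that for some constant $\epsilon'>0$ and some $\theta=\theta_n\in(0,1]$,
\begin{equation}\label{eq:crit}
m\psi(\theta)\ge(1+\epsilon')(\log m+\theta y).
\end{equation}
The difference $W(S^*)-W(F)$ is a sum of at least $k(m-k)$ independent copies of $\ell$ under $P$. Hence
\[
\P[W(S^*)-W(F)\le ky]\le e^{\theta ky-k(m-k)\psi(\theta)}\le m^{-(1+\epsilon'/2)k},
\]
and a union bound over $F$ and $k$ proves the proposition. We verify \eqref{eq:crit} in two cases.
\begin{itemize}
\item Let $\gamma$ be bounded and $\log m=o(K)$. Take $\theta=1/(30\Gamma_+)$, which is bounded away from $0$. Lemma~\ref{lem:conc} gives $m\psi(\theta)\ge0.9\,\theta K$, while $y=\Lambda+o(K)\le K/2+o(K)$.
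\item Let $\gamma\to\infty$. For $\theta\in(0,1]$,
\[
\psi(\theta)\ge1-\E_QL^{1-\theta}=\E_Q\big[(1-\theta)L+\theta-L^{1-\theta}\big]\ge p^2\phi(\gamma)c_\gamma(\theta),
\]
where we kept only the outcome $(1,1)$ of a nonnegative integrand. By Lemma~\ref{lem:large}, there is $\theta=z/\Gamma\le\Gamma^{-1/2}$ with $m\psi(\theta)\ge(1+\epsilon/2)(\log m+2\theta\log n)$. Finally, $\theta y=2\theta\log n+o(\log m)$.
\end{itemize}
In the remaining case $\gamma$ is bounded and $\log m\gtrsim K\gtrsim\log n$, so we may assume \eqref{eq:W}.

\paragraph{The regime \eqref{eq:W}, Step 1: exponents.}
There are constants $\theta_1\in(0,1)$ and $\theta_2\in(0,1/2]$ with
\[
C(\theta_1)>(1-\theta_1)a+2\theta_1b,\qquad C(\theta_2)>(1-\theta_2)a+\theta_2b .
\]
Indeed, let $\theta_2$ be a limit point of near-minimizers for $K_3$; it is nonzero because $a>0=C(0)$. If $b>0$, choose $\theta_1$ in the same way for $K_2$. If $b=0$, take $\theta_1=\theta_2$. Put $\tau_i=(C(\theta_i)-a)/\theta_i$. The two inequalities say that, for a small constant $\zeta>0$,
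\begin{equation}\label{eq:expo}
C(\theta_1)+(1-\theta_1)(\tau_1-2\zeta)>2b,\qquad 2C(\theta_2)+(1-2\theta_2)\tau_2-2\zeta>a+b .
\end{equation}

\paragraph{Step 2: splitting the errors.}
Let $F=F_\pi$, $R=S^*\setminus F$ and $\pi'=\pi\setminus\pi^*$, so that $|R|=|\pi'|=k$. Call $x\in R$ \emph{untouched} if it is in neither the domain nor the range of $\pi'$. By a fixed rule, choose equally many pairs of $\pi'$ in $O_1\times O_2$ and untouched vertices, as many as possible. Call these sets $\pi_0$ and $R_0$, and let $k_0$ be their common size. Let $\pi_1=\pi'\setminus\pi_0$, $R_1=R\setminus R_0$ and $k_1=k-k_0$.

Of the $2k_1$ endpoints of $\pi_1$, at most $k_1$ are outside. This is because either no pair of $\pi_1$ lies in $O_1\times O_2$, or every vertex of $R_1$ is an endpoint. The other endpoints lie in $R_1$. So for given $k_1$, the number of possible $(R_1,\pi_1)$ is at most
\begin{equation}\label{eq:count}
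\binom m{k_1}\,4^{k_1}(2r+1)^{k_1}\,k_1!\le(12mr)^{k_1}.
\end{equation}
Write $w(\pi)-w(\pi^*)=\Delta_0+(T'-T)+\Delta$, where
\begin{gather*}
\Delta_0=\sum_{(u,v)\in\pi_0}s_{S^*}(u,v)-\sum_{x\in R_0}s_{S^*\setminus\{x\}}(x,x),\\
T'=\sum_{(u,v)\in\pi_1}s_{S^*\setminus R_1}(u,v),\qquad T=\sum_{x\in R_1}s_{S^*\setminus R_1}(x,x).
\end{gather*}
The exact identity is
\[
w(\pi)-w(\pi^*)=\sum_{(u,v)\in\pi'}s_F(u,v)-\sum_{x\in R}s_F(x,x)+w(\pi')-W(R).
\]
Thus $\Delta$ consists of $w(\pi')-W(R)$ and the terms with $y\in R$ in the $2k$ scores defining $\Delta_0,T',T$. It has at most $3k^2$ terms, and each edge of either graph occurs at most six times.

\paragraph{Step 3: the term $\Delta$.}
Since $kI=o(\log n)$, Lemma~\ref{lem:weak}(b) with $s=10/\zeta$ gives $\P[\Delta\ge\frac12\zeta k\log n]\le n^{-(5-o(1))k}$. There are at most $n^{3k}$ choices of $\pi$. So w.h.p.\ $\Delta<\frac12\zeta k\log n$ for all of them.

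\paragraph{Step 4: the term $\Delta_0$.}
By Lemma~\ref{lem:weak}(a) for a single edge,
\[
\log\E_Pe^{-\theta\ell}=\log\E_Qe^{(1-\theta)\ell}=-Ic_{\gamma_0}(\theta)+o(I).
\]
For $x\in S^*$ and $(u,v)\in O_1\times O_2$, Chernoff's bound with $\theta_1$ gives
\begin{align*}
\P[s_{S^*\setminus\{x\}}(x,x)\le(\tau_1-\zeta)\log n]&\le n^{-a-\theta_1\zeta+o(1)},\\
\P[s_{S^*}(u,v)\ge(\tau_1-2\zeta)\log n]&\le n^{-C(\theta_1)-(1-\theta_1)(\tau_1-2\zeta)+o(1)} .
\end{align*}
By \eqref{eq:expo}, w.h.p.\ none of these events occurs. Then $\Delta_0\le-\zeta k_0\log n$ for all $\pi$.

\paragraph{Step 5: the term $T'-T$.}
Let $k_1\ge1$ and $\theta=\theta_2$. As in Step 4,
\[
\P[T\le k_1(\tau_2-\zeta)\log n]\le n^{-k_1(a+\theta\zeta-o(1))}.
\]
So w.h.p.\ $T>k_1(\tau_2-\zeta)\log n$ for all $R_1$.

The contributions of different $y\in S^*\setminus R_1$ to $(T',T)$ are i.i.d. Changing measure from $P$ to $Q$ on the true pairs, we find
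\[
\E e^{(1-\theta)T'-\theta T}=\Big(\E\prod_{uv\in\mathcal B}L(X_u,Y_v)^{1-\theta}\Big)^{m-k_1},\qquad\mathcal B=\pi_1\cup\{(x,x):x\in R_1\},
\]
with independent $X_u,Y_v$. The graph $\mathcal B$ has $2k_1$ edges and is a union of two edge-disjoint matchings. Its components are paths and cycles of length at least $4$.

Let $M$ be the self-adjoint operator with kernel $L^{1-\theta}$ on the $L^2$ space of the marginal law. A path with $j$ edges contributes $\langle1,M^j1\rangle$, and a cycle with $j\ge4$ edges contributes $\tr M^j$. Both are at most $(\tr M^4)^{j/4}$. Lemma~\ref{lem:weak}(a) for the $4$-cycle gives $\log\tr M^4=-4Ic_{\gamma_0}(\theta)+o(I)$. Hence
\[
\E e^{(1-\theta)T'-\theta T}\le n^{-k_1(2C(\theta)-o(1))}.
\]
Suppose that $T>k_1(\tau_2-\zeta)\log n$ and $T'-T\ge-\zeta k_1\log n$. Since $\theta\le1/2$,
\[
(1-\theta)T'-\theta T=(1-\theta)(T'-T)+(1-2\theta)T\ge k_1\big((1-2\theta)\tau_2-2\zeta\big)\log n .
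\]
By Markov's inequality, \eqref{eq:expo} and \eqref{eq:count}, w.h.p.\ this happens for no $(R_1,\pi_1)$. So $T'-T\le-\zeta k_1\log n$ for all $\pi$.

Adding Steps 3--5 gives $w(\pi)-w(\pi^*)\le-\frac12\zeta k\log n<0$. \qed

\subsection{Proof of Proposition~\ref{prop:exact-low}}\label{app:exact-low}

By Lemma~\ref{lem:compare}, it is enough to show that $\nu(\pi^*)\to0$ in probability, unless Proposition~\ref{prop:nothing} already applies.

\paragraph{The case $\gamma\to\infty$.}
Here $K^*\sim K_1\vee K_\infty$. If $K_1\ge K_\infty$, then $\Gamma\log m=O(\log n)$. So \eqref{eq:dense} holds and Proposition~\ref{prop:nothing} applies.

Otherwise, put $\lambda_n=mp_{11}$ and $d=2\log n/\Gamma$. By Lemma~\ref{lem:large}, after decreasing $\epsilon$,
\begin{equation}\label{eq:allz}
\lambda_n(1-e^{-z})\le(1-\epsilon)(\log m+zd)\quad\text{for all }z>0 .
\end{equation}

First suppose that $\lambda_n\le(1-\epsilon/2)\log m$. Then the number $J$ of isolated vertices of $H$ tends to infinity in probability. Permuting their partners destroys no common edge. Among injections with the same domain and range, $w$ is an increasing function of the number of common edges, since $L(1,1)L(0,0)>L(1,0)^2$. Therefore $\nu(\pi^*)\le1/J!$. This is the obstruction of \cite{CK}.

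Now suppose that $\lambda_n>(1-\epsilon/2)\log m$. A large constant $z$ in \eqref{eq:allz} gives $\log m=O(d)$, and then $z=1$ gives $\lambda_n=O(d)$. Thus $d\to\infty$, and both $\lambda_n$ and $\log m$ are $o(\log n)$. We claim that w.h.p.\ some vertex $x$ has degree at most $(1-\epsilon/4)d$ in $H$.

If $\lambda_n\le(1-\epsilon/2)d$, this holds for a fixed vertex by Chebyshev's inequality. Otherwise, a small constant $z$ in \eqref{eq:allz} gives $d=O(\log m)$, so $\lambda_n\asymp d\asymp\log m$. With $d'=(1-\epsilon)d$ and $z=\log(\lambda_n/d')$, inequality \eqref{eq:allz} becomes
\[
\lambda_n-d'-d'\log(\lambda_n/d')\le(1-\epsilon)\log m .
\]
Fix a set of $\lceil m/\log^2m\rceil$ vertices. Their degrees into the rest of $H$ are independent. By Stirling's formula, each equals $\lfloor d'\rfloor$ with probability at least $m^{-1+\epsilon-o(1)}$. So w.h.p.\ one of them does, and w.h.p.\ the first such vertex has no neighbor inside the set. This proves the claim.

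For this $x$, since $\ell(0,0)\le4p_{11}$ and $\ell(1,0)<0$,
\[
W(S^*)-W(S^*\setminus\{x\})\le(1-\epsilon/4)d\,\Gamma+4\lambda_n=(2-\epsilon/2+o(1))\log n .
\]
Apply Lemma~\ref{lem:plant} with $\delta=m^{-2}$ to all $m$ sets $U$ of size $m-1$. We obtain, w.h.p.,
\[
\nu(\pi^*)\le\frac{m^2}{(n-m+1)^2}\,e^{W(S^*)-W(S^*\setminus\{x\})}\le n^{-\epsilon/2+o(1)} .
\]

\paragraph{The case of bounded $\gamma$, Step 1: exponents.}
By Proposition~\ref{prop:nothing}, we may assume $K>(1-\epsilon/2)K_1$. Then $K^*=K_2\vee K_3=O(\log n)$. If $\log m=o(\log n)$, then $c_\gamma'(0)=1$ would give $K_2\vee K_3\le(2+o(1))\log n<K_1$. So we may assume \eqref{eq:W}. Passing to the limit in $K\le(1-\epsilon)K_2$ or $K\le(1-\epsilon)K_3$, one of the following holds:
\begin{itemize}
\item[(i)] $b>0$, and $C(\theta)<(1-\theta)a+2\theta b$ for all $\theta\in(0,1)$;
\item[(ii)] $C(\theta)<(1-\theta)a+\theta b$ for all $\theta\in(0,1/2]$.
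\end{itemize}
Define $E_P(\theta)=C(\theta)-\theta C'(\theta)$ and $E_Q(\theta)=C(\theta)+(1-\theta)C'(\theta)$. On $[0,1]$, the function $E_P$ increases from $0$, the function $E_Q$ decreases to $0$, and $(1-\theta)E_P+\theta E_Q=C$. We choose $\theta\in(0,1)$ so that
\begin{equation}\label{eq:primal}
E_P<a\ \text{ and }\ E_Q<2b\quad\text{in case (i)},\qquad E_P<a\ \text{ and }\ E_P+E_Q<a+b\quad\text{in case (ii)}.
\end{equation}
In case (i), take $\theta$ with $E_P/a=E_Q/(2b)$; this ratio is less than $1$. In case (ii), take $\theta=1/2$ if $E_P(1/2)<a$. Otherwise there is $\theta_0\le1/2$ with $E_P(\theta_0)=a$. Then $E_Q(\theta_0)<b$, and a slightly smaller $\theta$ works. Put $\tau=C'(\theta)$.

\paragraph{Step 2: joint large deviations.}
Fix $V_0\subseteq S^*$ of size $\lceil m/\log m\rceil$ and let $S_0=S^*\setminus V_0$. Consider the scores $s_{S_0}(u,v)$ of a fixed number of distinct pairs with $u\in V_0\cup O_1$ and $v\in V_0\cup O_2$. A pair is \emph{true} if $u=v\in V_0$, and \emph{false} otherwise. Changing measure and applying Lemma~\ref{lem:weak}(a), we get, for all real $(\beta_{uv})$,
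\[
\frac1{\log n}\log\E\exp\Big(\sum\beta_{uv}s_{S_0}(u,v)\Big)\to-\sum_{\rm true}C(-\beta_{uv})-\sum_{\rm false}C(1-\beta_{uv}).
\]
(A true pair that is not in the collection, but whose two endpoints occur in it, enters with exponent $1$ and contributes $C(0)=0$.)

The limit is finite and differentiable everywhere. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the scores divided by $\log n$ satisfy a large deviation principle with speed $\log n$, whose rate is the Legendre transform of the limit. This rate is a sum, with a term $J(x)=\sup_{\theta'\in\mathbb R}\{C(\theta')-\theta'x\}$ for each true pair and a term $J(x)+x$ for each false pair. The two convex functions are continuous near $\tau$, where they equal $E_P(\theta)$ and $E_Q(\theta)$. They vanish at $C'(0)>\tau$ and $C'(1)<\tau$, respectively.

Call a true pair \emph{low} if its score is at most $(\tau-\zeta)\log n$. Call a false pair \emph{high} if its score is at least $(\tau+\zeta)\log n$. Then $i$ given true pairs are low and $j$ given false pairs are high with probability
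\begin{equation}\label{eq:ldp}
n^{-ie_P-je_Q+o(1)},\qquad e_P=J(\tau-\zeta),\quad e_Q=J(\tau+\zeta)+\tau+\zeta .
\end{equation}
We fix $\zeta>0$ so small that $(e_P,e_Q)$ still satisfies \eqref{eq:primal}.

\paragraph{Step 3: an improving move.}
Let $\cE_{ij}$, for $i\le n_1$ and $j\le n_2$, be events given by one function of the $i$th member of an i.i.d.\ family and the $j$th member of an independent i.i.d.\ family. Chebyshev's inequality gives
\begin{equation}\label{eq:second}
\P[\text{no }\cE_{ij}\text{ occurs}]\le\frac1{n_1n_2\P[\cE_{11}]}+\frac{\P[\cE_{11}\cap\cE_{12}]}{n_1\P[\cE_{11}]^2}+\frac{\P[\cE_{11}\cap\cE_{21}]}{n_2\P[\cE_{11}]^2}.
\end{equation}
We apply this with the weights joining each vertex to $S_0$, and evaluate the terms by \eqref{eq:ldp}. Factors $n^{o(1)}$ are omitted.
\begin{itemize}
\item \emph{Case (i).} The true scores are independent and $e_P<a$, so w.h.p.\ some $(x,x)$ is low. For the events that $(u,v)\in O_1\times O_2$ is high, \eqref{eq:second} is $n^{e_Q-2b}+2n^{-b}\to0$. Replace $(x,x)$ by $(u,v)$.
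\item \emph{Case (ii), $b>0$.} For $x\in V_0$ and $v\in O_2$, consider the event that $(x,x)$ is low and $(x,v)$ is high. Then \eqref{eq:second} is $n^{e_P+e_Q-a-b}+n^{e_P-a}+n^{-b}\to0$. Replace $(x,x)$ by $(x,v)$.
\item \emph{Case (ii), $b=0$.} For $x$ and $x'$ in two fixed halves of $V_0$, consider the event that $(x,x)$ and $(x',x')$ are low, and $(x,x')$ and $(x',x)$ are high. Then \eqref{eq:second} is $n^{2(e_P+e_Q-a)}+2n^{e_P-a}\to0$. Exchange the partners of $x$ and $x'$.
\end{itemize}
In each case we find, w.h.p.\ and from the scores alone, some $\pi$ with $w(\pi)-w(\pi^*)\ge2\zeta\log n+\Delta$. Here $\Delta$ is a sum of at most $4|V_0|$ terms $\pm\ell(A_e,B_f)$ whose edges avoid $S_0$. These weights are independent of the scores, and $|V_0|I=o(\log n)$. Lemma~\ref{lem:weak}(b) with $s=-1$ gives $\Delta\ge-\zeta\log n$ w.h.p. Hence $\nu(\pi^*)\le n^{-\zeta}$ w.h.p. \qed

\section{Proof of Lemmas}

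\subsection{Proof of Lemma~\ref{lem:frac}}\label{app:frac}

\paragraph{Step 1: one path or cycle.}
Let $(X_i,Y_i)$ be i.i.d.\ with law $P$. Since $\E L(X,y)=1$ for each $y$, integrating out $X_0,X_1,\dots$ in turn gives
\begin{equation}\label{eq:path}
\E\prod_{i=1}^hL(X_{i-1},Y_i)=1 .
\end{equation}
Let $\Pi_h$ be the same product with indices taken modulo $h$. For $h\ge2$, deleting any one factor of $\Pi_h$ leaves a product of the form \eqref{eq:path}. The geometric mean of these $h$ products is $\Pi_h^{1-1/h}$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:cycle}
\E\Pi_h^\theta\le1\qquad\text{for }0<\theta\le1-1/h .
\end{equation}
The operator $\mathsf L$ with kernel $L$ is a conditional expectation, and so it is a contraction in $L^2$. Hence, for every $h\ge1$,
\begin{equation}\label{eq:trace}
\E\Pi_h=\tr(\mathsf L\mathsf L^*)^h\le\tr\mathsf L\mathsf L^*=e^\Xi .
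\end{equation}

\paragraph{Step 2: one layer.}
Let $F_\pi=F$ and $\sigma=(\pi^*)^{-1}\circ\pi$. Let $q_j$ be the number of $j$-cycles of $\sigma$, and call $(q_2,\dots,q_k)$ the \emph{type} of $\pi$. Let $D_j$ be the set of vertices on cycles of length at most $j$, so that $D_1=F$. Let $\pi_j$ be the restriction of $\pi$ to $D_j\setminus D_{j-1}$, and $\pi_\infty$ its restriction to $\dom\pi\setminus D_k$. Then
\[
w(\pi)-W(F)=\sum_{j=2}^kw_j+w_\infty,\qquad w_j=w(\pi|_{D_j})-w(\pi|_{D_{j-1}}),\qquad w_\infty=w(\pi)-w(\pi|_{D_k}).
\]
Because $\pi(D_j)=\pi^*(D_j)$, the term $w_j$ involves only units of edges inside $D_j$ and not inside $D_{j-1}$. The term $w_\infty$ involves no unit of an edge inside $D_k$.

If an edge lies on a cycle of links, both its endpoints are periodic under $\sigma$. So the links of $w_\infty$ form only paths, and \eqref{eq:path} gives $\E e^{w_\infty}=1$.

The edges in $w_j$ split into orbits of $\sigma$. The orbits are independent, and one of length $h$ contributes a copy of $\Pi_h$ to $e^{w_j}$. Each of these edges has an endpoint on a $j$-cycle. Its orbit therefore has length at least $j$, unless it joins opposite vertices of one even $j$-cycle. There is at most one such exceptional orbit for each $j$-cycle. Put $\theta_j=1-1/j$. Using \eqref{eq:cycle} for ordinary orbits, and \eqref{eq:trace} with Jensen's inequality for exceptional ones, we obtain
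\begin{equation}\label{eq:layer}
\|e^{w_j}\|_{\theta_j}\le e^{q_j\Xi}.
\end{equation}

\paragraph{Step 3: nesting the layers.}
Fix a type, and let $k_\infty=k-\sum_{j\ge2}jq_j$. All nontrivial cycles lie in $S^*\setminus F$. Given the earlier layers, the numbers of choices for $\pi_j$ and for $\pi_\infty$ are at most
\[
N_j=\frac{k^{jq_j}}{j^{q_j}q_j!}\qquad\text{and}\qquad N_\infty=\frac{n^{2k_\infty}}{k_\infty!}.
\]
Define, backwards in $j$ and summing over the admissible choices,
\[
\Sigma_{k+1}(\pi_2,\dots,\pi_k)=\sum_{\pi_\infty}e^{w_\infty},\qquad
\Sigma_j(\pi_2,\dots,\pi_{j-1})=\sum_{\pi_j}e^{w_j}\,\Sigma_{j+1}(\pi_2,\dots,\pi_j).
\]
Then $\Sigma_2$ is the contribution of this type to $Z_F$.

The variable $\Sigma_{j+1}(\pi_2,\dots,\pi_j)$ involves no unit of an edge inside $D_j$, so it is independent of $w_j$. By the subadditivity of $x\mapsto x^{\theta_j}$ and \eqref{eq:layer},
\[
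\|\Sigma_j\|_{\theta_j}\le N_j^{1/\theta_j}e^{q_j\Xi}\max_{\pi_j}\|\Sigma_{j+1}\|_{\theta_j}.
\]
The exponents $\theta_j$ increase from $1/2$, and $\|\cdot\|_\theta$ is nondecreasing in $\theta$. Also $\|\Sigma_{k+1}\|_1\le N_\infty$. Iterating gives
\[
\|\Sigma_2\|_{1/2}\le e^{k\Xi/2}\,N_\infty\prod_{j=2}^kN_j^{1/\theta_j}.
\]

\paragraph{Step 4: counting.}
Put $x_j=jq_j/k$, so that $\sum_jx_j\le1$. Using $q!\ge(q/e)^q$ and $x\log(e/x)\le2\sqrt x$,
\[
\frac{\log N_j}{\theta_j}\le jq_j\log k+\frac{k\,x_j\log(e/x_j)}{j-1}\le jq_j\log k+\frac{2k\sqrt{x_j}}{j-1}.
\]
By Cauchy--Schwarz, $\sum_{j\ge2}2\sqrt{x_j}/(j-1)\le2(\sum_{i\ge1}i^{-2})^{1/2}<2.6$. Moreover, $N_\infty\le(n^2/k)^{k_\infty}e^k$ and $k\le n^2/k$. Hence
\[
\|\Sigma_2\|_{1/2}\le(n^2/k)^ke^{(3.6+\Xi/2)k}.
\]
There are at most $2^k$ types. By the subadditivity of the square root, summing over them costs a factor $4^k$. Finally, $3.6+\log4<5$. \qed

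\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

In the Gaussian model, \eqref{eq:gauss-ell} shows that under $P$ the variable $\ell-I$ is distributed as $\rho$ times a product of two independent standard normals. By convexity,
\[
\log\E_Pe^{s(\ell-I)}=-\tfrac12\log(1-s^2\rho^2)\le s^2I .
\]

In the \ER model, $\ell\le\Gamma$. Let $h(x)=x-1+e^{-x}$, so that $\E_Ph(\ell)=I$. For $x\ge0$ we have $h(x)\ge x^2/(2+x)$. For $x<0$, Jensen's inequality gives $h(x)=x^2\int_0^1(1-u)e^{u|x|}\,du\ge\frac12x^2e^{|x|/3}$. Thus $\ell^2e^{|s\ell|}\le6\Gamma_+h(\ell)$ for $|s|\le1/(3\Gamma_+)$, and
\[
\E_Pe^{s\ell}\le1+sI+\tfrac12s^2\,\E_P[\ell^2e^{|s\ell|}]\le\exp(sI+3s^2\Gamma_+I).
\]

For the second statement, let $\delta=\sqrt{\Gamma_+/(K+\Lambda)}\to0$. Apply Chernoff's bound with $s=\pm\delta/\Gamma_+$, using $\binom{|U|}{2}I\le mK/2$. For each $U$,
\[
\P\Big[\big|W(U)-\tbinom{|U|}{2}I\big|\ge2\delta mK+m\Gamma_+/\delta\Big]\le2e^{-m}.
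\]
The deviation is at most $3\delta m(K+\Lambda)$, and there are $2^m$ sets $U$. \qed

\subsection{Proof of Lemma~\ref{lem:large}}\label{app:large}

We have $I=\E_Q\phi(L-1)$ and $0\le\phi(x)\le x^2$ for $x\ge-1$. The outcome $(1,1)$ contributes $p^2\phi(\gamma)\sim p_{11}\Gamma$, and the others contribute $O(p\rho^2)=O(p_{11})$. This proves the first claim.

Next,
\[
c_\gamma(\theta)=\frac{g(\theta\Gamma)-\theta g(\Gamma)}{\Gamma-g(\Gamma)} .
\]
Since $z/g(z)\le1+z$, we get $c_\gamma(z/\Gamma)\sim g(z)/\Gamma$ uniformly for $0<z\le\sqrt\Gamma$. Since $g(\sqrt\Gamma)\to1$, restricting to this range changes $K_\infty$ by a factor $1+o(1)$. Taking $\theta=z/\Gamma$ therefore gives $K_2\vee K_3\le(1+o(1))K_\infty$.

Conversely, $c_\gamma(\theta)\le(1-\theta)g(\theta\Gamma)/(\Gamma-1)$ for $\theta\in(0,1)$, so
\[
K_2\ge\Big(1-\frac1\Gamma\Big)\inf_{z>0}\frac{\Gamma\log m+2z\log r}{g(z)} .
\]
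If $m\le n/2$, then $\log r\sim\log n$ and the right side is $(1-o(1))K_\infty$. If $m>n/2$, the right side is at least $(\Gamma-1)\log m$, while $z=\sqrt\Gamma$ shows that $K_\infty\sim\Gamma\log m$. \qed

\subsection{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

Under \eqref{eq:W} we have $I=K/(m-1)\to0$.

\paragraph{Part (a), Gaussian Wigner model.}
Here $\rho\to0$ and $I=\rho^2/2+O(\rho^4)$. Let $\mathsf A$ be the adjacency matrix of $\mathcal B$ weighted by $\alpha$, and $\mathsf D$ the diagonal matrix of its row sums. For small $\rho$, the expectation equals
\[
e^{I\sum\alpha_{uv}}\det\Big(\mathrm{Id}-\frac{\rho}{1-\rho^2}\mathsf A+\frac{\rho^2}{1-\rho^2}\mathsf D\Big)^{-1/2}.
\]
We have $\tr\mathsf A=0$, $\tr\mathsf D=2\sum\alpha_{uv}$ and $\tr\mathsf A^2=2\sum\alpha_{uv}^2$. So the logarithm of the expectation is $-\frac{\rho^2}{2}\sum\alpha_{uv}(1-\alpha_{uv})+O(\rho^3)$.

\paragraph{Part (a), \ER model.}
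Write $L-1=\rho\,\xi(X)\xi(Y)$ with $\xi(x)=(x-p)/\sqrt{p(1-p)}$. Then $L-1\in[-\rho,\gamma]$. Since $\gamma$ is bounded, $I\asymp\rho^2$, so $\rho\to0$. Also $\gamma\ge\rho$ and $\rho=O(p)$.

Let $f_{uv}=L(X_u,Y_v)^{\alpha_{uv}}-1$. Then $|f_{uv}|\lesssim|L-1|$ and $|f_{uv}-\alpha_{uv}(L-1)|\lesssim(L-1)^2$. We expand $\E\prod(1+f_{uv})$ over sets of edges, using $\E|\xi|^j\lesssim p^{1-j/2}$ for $j\ge1$.
\begin{itemize}
\item One edge contributes $-\E_Q[1+\alpha(L-1)-L^\alpha]=-Ic_{\gamma_0}(1-\alpha)+o(I)$. If $\gamma_0=0$, this follows by Taylor expansion, since $|L-1|\le\gamma\to0$. If $\gamma_0>0$, then $p\to0$. The outcome $(1,1)$ contributes $-p^2\phi(\gamma)c_\gamma(1-\alpha)$, and the other outcomes change this term and $I$ by $O(p\rho^2)=o(I)$.
\item Two disjoint edges contribute $O(\rho^4)$. For two edges that share a vertex $u$, we use $|\E[f_{uv}\mid X_u]|\lesssim\rho^2\xi(X_u)^2$. Their contribution is $O(\rho^4/p)=O(\rho^3)$.
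\item A set of $j\ge3$ edges spans $i\ge4$ vertices. It contributes $O(\rho^jp^{i-j})=O(\rho^3)$.
\end{itemize}
Taking logarithms proves (a).

\paragraph{Part (b).}
Each term involves at most two units, and each unit occurs in at most $12$ terms. So the terms can be split into $23$ classes, each consisting of independent terms (as in \cite{Jan}). By H\"older's inequality,
\[
\log\E e^{s\Delta}\le\frac1{23}\sum_{\rm terms}\log\E e^{\pm23s\,\ell(A_e,B_f)} .
\]
Each pair $(A_e,B_f)$ has law $P$ or $Q$, so every summand is $O_s(I)$ by part (a). \qed

\end{document}
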